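\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\sbb}{\mathbf{s}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\VV}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}

\title[The Converse Matsumoto--Yor Property]{A Short Proof of the Converse Matsumoto--Yor Property on Symmetric Cones}
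\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko{\l}odziejek (J Theor Probab 30:624--638, 2017) proved that the Matsumoto--Yor property characterizes the generalized inverse Gaussian and Wishart distributions among laws with continuous positive densities on an irreducible symmetric cone.

We give a short algebraic proof of this theorem. Three substitutions in the associated functional equation, linked by Hua's identity, reduce it to equations of Cauchy type, which we solve directly. The solution involves no differentiation, no asymptotic analysis and no appeal to the univariate characterization.
\end{abstract}

\maketitle

\section{Introduction}
Matsumoto and Yor \citep{MY01,MY03} discovered that the transformation
\begin{align}\label{UV}
U=(X+Y)^{-1},\qquad V=X^{-1}-(X+Y)^{-1}
\end{align}
preserves independence when $X$ has a generalized inverse Gaussian (GIG) law and $Y$ has a gamma law with matching parameters.

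Letac and Weso{\l}owski \citep{LW00} showed that no other pair of non-degenerate laws on $(0,\infty)$ behaves in this way. They also treated positive definite real matrices, where the Wishart law replaces the gamma law, and there they proved the converse for positive densities of class $C^2$. Weso{\l}owski \citep{W02a} needed only one derivative. Ko{\l}odziejek \citep{K17} then obtained the converse for continuous positive densities on every irreducible symmetric cone. His theorem is the subject of this paper.

The proof in \citep{K17} restricts a functional equation for the log-densities to each ray of the cone and solves it there by a univariate theorem from \citep{W02b}. This leaves seven coefficients that depend on the ray. They are identified through scaling relations, three passages to the limit, and the solution of a logarithmic Pexider equation taken from \citep{K15}. We know of no other proof in this generality. Among recent related results, Letac, Piccioni and Weso{\l}owski \citep{LPW26} use the same reduction to rays for a more general transformation of real matrices, assuming twice differentiable densities, while Gyotoku \citep{G26} recovers the univariate case from the theory of planar webs.

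Our proof works on the whole cone from the start. If $b$ and $d$ are the log-densities of $Y$ and $V$, independence says that $b(\zz-\xx)$ and $d(\xx^{-1}-\zz^{-1})$ differ by a function of $\xx$ plus a function of $\zz$. Using this three times, we find that
\begin{align}\label{key}
\yy\mapsto b(\PP(\ww)\yy)-d(\yy)\quad\mbox{is affine for every $\ww$ in the cone.}
\end{align}
Here $\PP$ is the quadratic representation; for matrices, $\PP(\ww)\yy=\ww\cdot\yy\cdot\ww$. Once an affine term is removed, \eqref{key} makes $b$ a logarithmic function, and one identity between $2\times2$ matrices shows that such a function is a multiple of $\log\det$. Apart from the classical Cauchy equation, we rely only on the textbook facts stated in Sects. \ref{secCones} and \ref{secProb}.

What we add is the direct derivation of \eqref{key}; the other ingredients have precedents. It is classical that Hua's identity expresses $\PP(\ww)$ through translations and inversions, and the identity already enters one of the limits in \citep{K17}. Finding a linear term by comparing a function with its dilation is a device from work on the Lukacs theorem \citep{GMW13,K13}. Property \eqref{key} is close to the invariance by which Letac \citep{L89} characterized Wishart exponential families, although we do not use his result.

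Sections \ref{secCones} and \ref{secProb} contain the background on cones and on the two distributions. The functional equation is solved in Sect. \ref{secFun}, and the characterization is deduced in Sect. \ref{secMain}. Section \ref{secCom} comments on the role of the assumptions.

\section{Symmetric Cones}\label{secCones}
Let $\En$ be a simple Euclidean Jordan algebra of dimension $n$ and rank $r$, with product $\xx\yy$ and unit $\ee$. The basic example is the space of real symmetric $r\times r$ matrices with $\xx\yy=\frac12(\xx\cdot\yy+\yy\cdot\xx)$, where the dot is matrix multiplication. The facts recalled here can be found in \citep[Chapters II--IV]{FK94}.

A \emph{Jordan frame} is a system $(\cb_1,\ldots,\cb_r)$ of primitive idempotents with sum $\ee$ and $\cb_i\cb_j=0$ for $i\neq j$. By the spectral theorem, each $\xx\in\En$ equals $\sum_i\lambda_i\cb_i$ for some frame and some real eigenvalues $\lambda_i$. One puts $\tr\xx=\sum_i\lambda_i$, $\det\xx=\prod_i\lambda_i$ and $\scalar{\xx,\yy}=\tr(\xx\yy)$. The elements with positive eigenvalues, that is, the invertible squares, form an open convex cone $\VV$. The cones obtained in this way are exactly the \emph{irreducible symmetric cones}. Real powers of $\xx\in\VV$ are given by $\xx^t=\sum_i\lambda_i^t\cb_i$.

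The \emph{quadratic representation} is $\PP(\ww)\yy=2\ww(\ww\yy)-\ww^2\yy$. For $\ww\in\VV$ the linear map $\PP(\ww)$ sends $\VV$ onto itself and $\ee$ to $\ww^2$, and
\begin{align}\label{Pfacts}
(\PP(\ww)\yy)^{-1}=\PP(\ww^{-1})\yy^{-1},\qquad \det(\PP(\ww)\yy)=(\det\ww)^2\det\yy,\qquad\yy\in\VV.
\end{align}
The inversion $\xx\mapsto\xx^{-1}$ is a diffeomorphism of $\VV$ whose Jacobian has absolute value $(\det\xx)^{-2n/r}$. It satisfies \emph{Hua's identity}
\begin{align}\label{Hua}
\left(\ww+\PP(\ww)\xx^{-1}\right)^{-1}=\ww^{-1}-(\ww+\xx)^{-1},\qquad \ww,\xx\in\VV.
\end{align}

Let
\[
\DD=\{(\xx,\zz)\in\VV^2\colon \zz-\xx\in\VV\}.
\]
For $(\xx,\zz)\in\DD$ we have $\xx^{-1}-\zz^{-1}\in\VV$ by \eqref{Hua}, and
\begin{align}\label{det}
\det\left(\xx^{-1}-\zz^{-1}\right)=\frac{\det(\zz-\xx)}{\det\xx\,\det\zz}.
\end{align}
Indeed, for $\xx=\ee$ this is an identity between eigenvalues, and \eqref{Pfacts} reduces the general case to this one on writing $\zz=\PP(\xx^{1/2})\tb$.

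Simplicity of $\En$ has the following standard consequence \citep[Sects. IV.1--IV.2]{FK94}: for two distinct members $\cb_i,\cb_j$ of a frame, there is $\sbb\in\En$ with $\cb_i\sbb=\cb_j\sbb=\sbb/2$ and $\sbb^2=\cb_i+\cb_j$. Thus $\cb_i,\cb_j,\sbb$ span a copy of the Jordan algebra of real symmetric $2\times2$ matrices, which is annihilated by the idempotent $\ee-\cb_i-\cb_j$. Consequently, the map
\begin{align}\label{iota}
\iota\begin{pmatrix}\alpha&\gamma\\ \gamma&\beta\end{pmatrix}=\alpha\cb_i+\beta\cb_j+\gamma\sbb+(\ee-\cb_i-\cb_j)
\end{align}
sends positive definite matrices into $\VV$ and satisfies $\iota(M)^2=\iota(M^2)$ and $\PP(\iota(M))\iota(N)=\iota(M\cdot N\cdot M)$.

\section{Wishart and GIG Distributions}\label{secProb}
For $\ab,\bb\in\VV$, the Wishart distribution $\gamma_{p,\ab}$ with $p>n/r-1$ and the GIG distribution $\mu_{p,\ab,\bb}$ with $p\in\RR$ are the probability measures on $\VV$ given by
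\begin{align*}
\gamma_{p,\ab}(\mathrm{d}\yy)&\propto(\det\yy)^{p-n/r}\,\mathrm{e}^{-\scalar{\ab,\yy}}\,\mathrm{d}\yy,\\
\mu_{p,\ab,\bb}(\mathrm{d}\xx)&\propto(\det\xx)^{p-n/r}\,\mathrm{e}^{-\scalar{\ab,\xx}-\scalar{\bb,\xx^{-1}}}\,\mathrm{d}\xx.
\end{align*}
For $p\in\RR$ and $\ab\in\En$, put $I(p,\ab)=\int_\VV(\det\yy)^{p-n/r}\mathrm{e}^{-\scalar{\ab,\yy}}\mathrm{d}\yy$. When $\ab\in\VV$, this gamma integral is finite exactly for $p>n/r-1$, and then it equals $\Gamma_\VV(p)(\det\ab)^{-p}$ with $\Gamma_\VV(p)>0$ \citep[Sect. VII.1]{FK94}. It follows that
\begin{align}\label{finite}
I(p,\ab)<\infty\quad\Longrightarrow\quad p>n/r-1\ \mbox{ and }\ \ab\in\VV.
\end{align}
To see this, note that $I(p,\ab+t\ee)\leq I(p,\ab)$ for $t\geq0$. Large $t$ gives $p>n/r-1\geq0$. If the least eigenvalue $\lambda$ of $\ab$ were not positive, then $\det(\ab+t\ee)^{-p}$ would be unbounded for $t>-\lambda$, contradicting the same inequality.

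\section{Functional Equations}\label{secFun}
We begin with two lemmas. Both are known, and we prove them to keep the argument complete. A function on $\VV$ is called \emph{affine} if it has the form $\scalar{\ff,\cdot}+\gamma$ with $\ff\in\En$ and $\gamma\in\RR$.

\begin{lemma}[Additive Pexider equation]\label{add}
Let $h,\alpha,\beta\colon\VV\to\RR$ satisfy
\[
h(\vb)=\alpha(\ub+\vb)+\beta(\ub),\qquad(\ub,\vb)\in\VV^2.
\]
If $h$ is continuous, then it is affine.
\end{lemma}
\begin{proof}
Let $\tb\in\VV$. The equation at $(\ub,\vb+\tb)$ and at $(\ub+\tb,\vb)$ gives $h(\vb+\tb)-h(\vb)=\beta(\ub)-\beta(\ub+\tb)$. Hence $m(\tb)=h(\vb+\tb)-h(\vb)$ does not depend on $\vb$. So $m$ is additive and continuous on $\VV$, and $\tb-\tb'\mapsto m(\tb)-m(\tb')$ extends it to a linear form on $\En=\VV-\VV$. Since $h(\vb)+m(\tb)=h(\vb+\tb)=h(\tb)+m(\vb)$, the function $h-m$ is constant.
\end{proof}

The second lemma is the continuous case of a theorem in \citep{K15}; see \citep{BW03,M06} for earlier matrix versions. As in \citep{K15}, we first work in a fixed frame and then compare idempotents. Here a single numerical identity makes the comparison.

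\begin{lemma}[Logarithmic Cauchy equation]\label{log}
Let $\ell\colon\VV\to\RR$ be continuous and satisfy
\begin{align}\label{logeq}
\ell(\PP(\ww)\yy)=\ell(\ww^2)+\ell(\yy),\qquad(\ww,\yy)\in\VV^2.
\end{align}
Then $\ell=q\log\det$ for some $q\in\RR$.
\end{lemma}
\begin{proof}
Fix a frame. By \eqref{logeq}, the continuous function $(t_1,\ldots,t_r)\mapsto\ell(\sum_i\mathrm{e}^{t_i}\cb_i)$ is additive on $\RR^r$. Therefore
\[
\ell\Big(\sum_i\lambda_i\cb_i\Big)=\sum_iq_i\log\lambda_i,\qquad\lambda_1,\ldots,\lambda_r>0,
\]
with real $q_i$. Let $i\neq j$. The matrices $M=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and $N=\diag(2/3,3/2)^{1/2}$ satisfy
\[
M\cdot\diag(1,2)\cdot M=\begin{pmatrix}6&6\\6&9\end{pmatrix}
=N\cdot\begin{pmatrix}9&6\\6&6\end{pmatrix}\cdot N
=N\cdot M\cdot\diag(2,1)\cdot M\cdot N.
\]
Apply $\ell\circ\iota$, with $\iota$ from \eqref{iota}, to both ends and expand by \eqref{logeq}. The terms $\ell(\iota(M^2))$ cancel, leaving
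\[
q_j\log2=(q_j-q_i)\log\tfrac32+q_i\log2.
\]
Hence $q_i=q_j$. The common value of the $q_i$ is $q=\ell(2\ee)/(r\log2)$, which does not depend on the frame. The spectral theorem now gives $\ell=q\log\det$ on all of $\VV$.
\end{proof}

We turn to the equation behind the Matsumoto--Yor property. The statement below is \citep[Theorem 4.5]{K17}, with the constants renamed.

\begin{theorem}\label{fun}
Suppose that continuous functions $a,b,c,d\colon\VV\to\RR$ satisfy
\begin{align}\label{main}
a(\xx)+b(\yy)=c\left((\xx+\yy)^{-1}\right)+d\left(\xx^{-1}-(\xx+\yy)^{-1}\right),\qquad(\xx,\yy)\in\VV^2.
\end{align}
Then, for some $q\in\RR$, $\ff,\gb\in\En$ and real constants with $\gamma_1+\gamma_2=\gamma_3+\gamma_4$,
\begin{align*}
a(\xx)&=-q\log\det\xx+\scalar{\ff,\xx}+\scalar{\gb,\xx^{-1}}+\gamma_1,\\
b(\xx)&=q\log\det\xx+\scalar{\ff,\xx}+\gamma_2,\\
c(\xx)&=-q\log\det\xx+\scalar{\gb,\xx}+\scalar{\ff,\xx^{-1}}+\gamma_3,\\
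d(\xx)&=q\log\det\xx+\scalar{\gb,\xx}+\gamma_4.
\end{align*}
\end{theorem}
\begin{proof}
Rewrite \eqref{main} as
\begin{align}\label{main2}
d\left(\xx^{-1}-\zz^{-1}\right)-b(\zz-\xx)=a(\xx)-c\left(\zz^{-1}\right),\qquad(\xx,\zz)\in\DD.
\end{align}
For two functions of $(\xx,\zz)\in\DD$, write $F\sim G$ if $F-G$ is a function of $\xx$ plus a function of $\zz$. Fix $\ww\in\VV$ and apply \eqref{main2} to the three pairs
\[
(\xx,\zz),\qquad(\ww+\xx,\ \ww+\zz),\qquad\left(\ww+\PP(\ww)\zz^{-1},\ \ww+\PP(\ww)\xx^{-1}\right),
\]
all of which lie in $\DD$. By \eqref{Hua}, the entries of the third pair have inverses $\ww^{-1}-(\ww+\zz)^{-1}$ and $\ww^{-1}-(\ww+\xx)^{-1}$. The three pairs therefore give, in turn,
\begin{align*}
d\left(\xx^{-1}-\zz^{-1}\right)&\sim b(\zz-\xx)\\
&\sim d\left((\ww+\xx)^{-1}-(\ww+\zz)^{-1}\right)\\
&\sim b\left(\PP(\ww)(\xx^{-1}-\zz^{-1})\right).
\end{align*}
Put $\xx=(\ub+\vb)^{-1}$ and $\zz=\ub^{-1}$, with $\ub,\vb\in\VV$ arbitrary. Comparing the two ends of the chain, we see that
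\[
h_\ww(\vb)=b(\PP(\ww)\vb)-d(\vb)
\]
is a function of $\ub+\vb$ plus a function of $\ub$. By Lemma \ref{add}, $h_\ww$ is affine. This proves \eqref{key}.

In particular, $b(\PP(\ww)\yy)-b(\yy)=h_\ww(\yy)-h_\ee(\yy)$ is affine in $\yy$. For $\ww=\sqrt2\,\ee$ this reads $b(2\yy)-b(\yy)=\scalar{\ff,\yy}+\kappa$ with some $\ff\in\En$ and $\kappa\in\RR$. Set
\[
\ell(\yy)=b(\yy)-\scalar{\ff,\yy}-\gamma_2,
\]
with $\gamma_2$ chosen so that $\ell(\ee)=0$. Then $\ell(2\yy)=\ell(\yy)+\kappa$. For each $\ww\in\VV$, the affine function $\yy\mapsto\ell(\PP(\ww)\yy)-\ell(\yy)$ thus takes the same value at $\yy$ and at $2\yy$, so it is constant. Its value at $\ee$ is $\ell(\ww^2)$. Hence \eqref{logeq} holds, and $\ell=q\log\det$ by Lemma \ref{log}. This gives the formula for $b$. The formula for $d$ follows because $b-d=h_\ee$ is affine.

Finally, insert $b$ and $d$ into \eqref{main2} and use \eqref{det}. For $(\xx,\zz)\in\DD$ we get
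\begin{multline*}
a(\xx)+q\log\det\xx-\scalar{\ff,\xx}-\scalar{\gb,\xx^{-1}}+\gamma_2\\
=c(\zz^{-1})+q\log\det\zz^{-1}-\scalar{\gb,\zz^{-1}}-\scalar{\ff,\zz}+\gamma_4.
\end{multline*}
Any two points $\xx,\xx'\in\VV$ can be paired with the same $\zz=\xx+\xx'$, so the left side is constant on $\VV$. Taking $\xx=\zz/2$ shows that the right side equals the same constant for every $\zz\in\VV$. This gives $a$, $c$ and the relation between the $\gamma_i$.
\end{proof}

\section{Main Result}\label{secMain}
The characterization \citep[Theorem 5.1]{K17} now follows by the usual change of variables.

\begin{theorem}\label{thMY}
Let $\VV$ be an irreducible symmetric cone of dimension $n$ and rank $r$. Suppose that $X$ and $Y$ are independent $\VV$-valued random variables whose densities are continuous and strictly positive on $\VV$, and that $U$ and $V$ defined by \eqref{UV} are independent as well. Then $X$ has law $\mu_{-p,\ab,\bb}$ and $Y$ has law $\gamma_{p,\ab}$ for some $p>n/r-1$ and $\ab,\bb\in\VV$.
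\end{theorem}
\begin{proof}
The map $(\xx,\yy)\mapsto(\ub,\vb)=\left((\xx+\yy)^{-1},\xx^{-1}-(\xx+\yy)^{-1}\right)$ is a smooth involution of $\VV^2$. With $\zz=\xx+\yy$, it factors as
\[
(\xx,\yy)\mapsto(\xx,\zz)\mapsto(\xx^{-1},\zz^{-1})\mapsto(\zz^{-1},\xx^{-1}-\zz^{-1}).
\]
The first and last maps preserve Lebesgue measure, and the middle one has Jacobian $(\det\xx\det\zz)^{-2n/r}$. So $(U,V)$ has the continuous, strictly positive density
\begin{align}\label{dens}
\varphi(\ub,\vb)=f_X(\xx)f_Y(\yy)\left(\frac{\det\xx}{\det\ub}\right)^{2n/r}.
\end{align}
By independence, $\varphi(\ub,\vb)=f_U(\ub)f_V(\vb)$ almost everywhere. Fubini's theorem shows that $f_U$ agrees almost everywhere with a positive multiple of $\varphi(\cdot,\vb_0)$ for some $\vb_0$, and similarly for $f_V$. We may therefore take $f_U$ and $f_V$ continuous and strictly positive, and then the factorization holds everywhere.

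The logarithm of \eqref{dens} is now equation \eqref{main} for
\begin{align*}
a&=\log f_X+\tfrac{2n}{r}\log\det,& b&=\log f_Y,\\
c&=\log f_U+\tfrac{2n}{r}\log\det,& d&=\log f_V.
\end{align*}
Apply Theorem \ref{fun} and put $p=q+n/r$, $\ab=-\ff$, $\bb=-\gb$. Then
\begin{gather*}
f_X(\xx)\propto(\det\xx)^{-p-n/r}\mathrm{e}^{-\scalar{\ab,\xx}-\scalar{\bb,\xx^{-1}}},\\
f_Y(\yy)\propto(\det\yy)^{p-n/r}\mathrm{e}^{-\scalar{\ab,\yy}},\qquad
f_V(\vb)\propto(\det\vb)^{p-n/r}\mathrm{e}^{-\scalar{\bb,\vb}}.
\end{gather*}
As $f_Y$ and $f_V$ are integrable, \eqref{finite} yields $p>n/r-1$ and $\ab,\bb\in\VV$.
\end{proof}

\section{Comments}\label{secCom}
In Sect. \ref{secFun}, continuity served only to show that additive functions built from $b$ and $d$ are linear. Borel measurability is enough for this. Hence Theorem \ref{fun} holds, with the same proof, when $b$ and $d$ are Borel functions and $a$ and $c$ are arbitrary. In Theorem \ref{thMY} continuity has one further role: it makes \eqref{main} hold at every point rather than almost everywhere.

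The proof does not use the classification of symmetric cones. It covers the half-line, the Lorentz cones and the exceptional cone together with the matrix cones. In solving the functional equation, irreducibility was needed only for the equality $q_i=q_j$ in Lemma \ref{log}. For $r=1$ that step is empty, and the univariate equation from which \citep{K17} starts is solved as a special case.

\end{document}
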